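\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}

\newcommand\B{\mathcal B}
\newcommand\Pa{\mathcal P}
\newcommand\Pfd{\mathcal P^{\mathrm{fd}}}
\newcommand\PT{\mathcal{PT}}
\newcommand\I{\mathcal I}
\newcommand\J{\mathcal J}
\newcommand\id{\operatorname{id}}
\newcommand\dom{\operatorname{dom}}
\newcommand\codom{\operatorname{codom}}
\newcommand\coker{\operatorname{coker}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=10mm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title{Embedding Ehresmann semigroups in relation monoids\\ and partition monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
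\maketitle

\begin{abstract}
The monoid $\B_X$ of binary relations and the partition monoid $\Pa_X$ are both Ehresmann semigroups. We show that neither family admits a Cayley theorem, or any effective substitute for one. No algorithm decides whether a finite Ehresmann semigroup embeds in some $\B_X$, or in some $\Pa_X$, whether or not $X$ is required to be finite. In both cases there are finite semigroups that embed only when $X$ is infinite. The method also shows that representability by binary relations is undecidable for finite ordered monoids, semilattice-ordered monoids and Kleene algebras. These results disprove a conjecture on the finite representation property for algebras of relations, and answer a question of East and Gray on full-domain partitions.
\end{abstract}

\tableofcontents

\section{Introduction}

Recall that every inverse semigroup embeds in a symmetric inverse monoid $\I_X$, by the Wagner--Preston Theorem, and also in a dual symmetric inverse monoid $\J_X$ \cite{FL}. In both cases $X$ can be taken finite if the semigroup is finite. Ehresmann semigroups, introduced by Lawson \cite{La}, give up inversion but keep the two operations $x^+=xx^{-1}$ and $x^*=x^{-1}x$. Each of $\I_X$ and $\J_X$ has a natural Ehresmann enlargement. The first is the monoid $\B_X$ of binary relations, with the operations of domain and range. The second, as East and Gray showed in \cite{EG}, is the partition monoid $\Pa_X$. One would like to know which Ehresmann semigroups can be found inside these two models.

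For the submonoid $\PT_X\subseteq\B_X$ of partial transformations there is a complete answer, due to Schein \cite{Sc}: a left-restriction Ehresmann semigroup embeds in some $\PT_X$ precisely when it satisfies the law $xy=xz\Rightarrow x^*y=x^*z$. East and Gray identified the monoid $\Pfd_X$ of full-domain partitions as a dual of $\PT_X$, and asked whether every (regular) right-restriction Ehresmann semigroup embeds in some $\Pfd_X$ \cite[Subsection 4.5]{EG}.

For $\B_X$ itself, the question belongs to a line of research going back to Tarski. Given some operations on relations, which abstract algebras are isomorphic to algebras of relations under these operations? Hirsch and Hodkinson \cite{HH} proved that this is undecidable for finite relation algebras. Undecidability has since been established for many smaller signatures \cite{HJ,Ne,HHJ}, by arguments that need some form of complementation, or intersection together with union or converse. On the other hand, every ordered semigroup is representable \cite{Za}, as is every semilattice-ordered semigroup \cite{BS}. For the signature consisting of composition, inclusion, converse, domain and range, there is a finite axiomatisation, and finite representable algebras can be represented on finite sets \cite{HM13}.

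Several basic cases lie between these results. They include Ehresmann semigroups (known in this literature as domain-range semigroups), ordered monoids and semilattice-ordered monoids. In each of these three cases the representable algebras are not finitely axiomatisable \cite{HM11,Hi,HM07}, but to the best of our knowledge decidability has remained open; see \cite{HJ,JM,Se} for discussion. It has been conjectured (see \cite{Se}) that whenever the signature contains neither intersection nor complement, every finite representable algebra is representable on a finite set. This is the \emph{finite representation property}.

In this article we show that all of these embedding problems are undecidable, and that the conjecture is false. The main idea is that an Ehresmann semigroup can force two of its elements to be represented by mutually converse relations, even though converse is not one of its operations. It can therefore store two finite semigroups, one of them reversed, in such a way that every representation amalgamates them. The amalgam can encode an arbitrary word problem. The Ehresmann semigroup nevertheless stays small, because we can arrange for each product of an unreversed and a reversed element to be a universal relation.

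Some ingredients come from earlier work. Searching through finitely many partial tables goes back to Evans \cite{Ev}. Spreading a table over three objects is the ``split system'' device of Hall, Kublanovskii, Margolis, Sapir and Trotter \cite{HKMST}, and undecidability for amalgams of finite semigroups is due to Sapir \cite{Sa} and Jackson \cite{Ja}. Factorising a relation through its own set of pairs is the standard tabulation of \cite{FS}. Our theorem on partition monoids is a short step from work of Gould and Kambites \cite{GK} on embeddings in inverse semigroups.

The article is arranged as follows. Section \ref{s:pre} sets out the definitions, and puts the word problem for groups in a convenient form. Section \ref{s:B} proves the main result on relation monoids (Theorem \ref{t:B}). Section \ref{s:P} treats $\Pa_X$ and $\Pfd_X$ (Theorem \ref{t:P}), and answers the question of East and Gray. Section \ref{s:other} extends the main result to signatures involving inclusion, union and intersection (Theorem \ref{t:other}), and ends with some open problems.

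\section{Ehresmann semigroups and word problems}\label{s:pre}

\subsection{Ehresmann semigroups}

We regard an Ehresmann semigroup as a semigroup with unary operations ${}^+$ and ${}^*$ satisfying
\[
x^+x=x,\qquad (x^+y^+)^+=x^+y^+=y^+x^+,\qquad (xy)^+=(xy^+)^+,\qquad (x^+)^*=x^+,
\]
together with the left-right duals of these laws. The elements $x^+$ are the \emph{projections}. The semigroup is \emph{left-restriction} if also $xy^+=(xy)^+x$, \emph{right-restriction} if the dual law holds, and a \emph{restriction semigroup} if both hold. Inverse semigroups are restriction semigroups, with $x^+=xx^{-1}$ and $x^*=x^{-1}x$. Embeddings of Ehresmann semigroups are always required to preserve all three operations. Maps and relations are composed from left to right.

\subsection{Tables}

\begin{defn}
Let $A$ be a finite set with distinguished elements $1$ and $d$. A \emph{table} over $A$ is a set $\Pi\subseteq A^3$ such that, for every $a\in A$, we have $(1,a,a),(a,1,a)\in\Pi$, and $(a,b,1),(b,a,1)\in\Pi$ for some $b\in A$. A \emph{solution} of $\Pi$ in a group $G$ is a map $A\to G:a\mapsto\hat a$ such that
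\[
\hat a\hat b=\hat c\quad\text{for all }(a,b,c)\in\Pi,\qquad\text{and}\qquad\hat d\neq1.
\]
We call $\Pi$ \emph{solvable} if it has a solution in some group, and \emph{finitely solvable} if it has a solution in some finite group.
\end{defn}

Note that every solution has $\hat1=1$. The next result restates three classical theorems, and is our only source of undecidability.

\begin{thm}\label{t:groups}
\begin{enumerate}
\item No algorithm decides whether a table is solvable.
\item No algorithm decides whether a table is finitely solvable.
\item Some table is solvable but not finitely solvable.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose we are given a finite presentation of a group $H$, and a word $d$ in the generators and their inverses. Let $\ell\geq1$ bound the lengths of $d$ and the relators. Let $A$ be the set of all words of length at most $\ell$, with $1$ the empty word. Let $\Pi$ consist of the triples $(a,b,ab)$ with $a,b,ab\in A$, the triples $(a,a^{-1},1)$ with $a\in A$, and the triples $(r,1,1)$ with $r$ a relator. The solutions of $\Pi$ in $G$ correspond to the homomorphisms $H\to G$ under which $d$ has non-trivial image.

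Thus (i) is the Novikov--Boone Theorem \cite{No,Bo}. Part (ii) is Slobodskoi's Theorem \cite{Sl}, which says that no algorithm decides, given $H$ and $d$, whether $d$ has non-trivial image in some finite quotient of $H$. For (iii) we may use Higman's group \cite{Hg}, which is finitely presented and non-trivial, but has no non-trivial finite quotient.
\end{proof}

\subsection{Patterns}\label{ss:pat}

\begin{defn}
A \emph{$\Pi$-pattern} in a semigroup is a family of elements $e$, $x_a$ and $y_a$ ($a\in A$) such that
\[
x_ae=x_a\quad(a\in A),\qquad x_ay_b=x_cy_1\quad((a,b,c)\in\Pi),\qquad x_d\neq x_1.
\]
\end{defn}

A pattern yields a solution as soon as $x_1$ and $y_1$ can be cancelled.

\begin{lemma}\label{l:cancel}
Suppose a semigroup $S$ contains a $\Pi$-pattern with $e\in Sx_1\cap y_1S$. Then $\Pi$ is solvable. If $S$ is finite, then $\Pi$ is finitely solvable.
\end{lemma}

\begin{proof}
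Write $e=px_1=y_1q$. For each $b\in A$ we have $x_1y_b=x_by_1$, since $(1,b,b)\in\Pi$. So for any $(a,b,c)\in\Pi$,
\[
x_apx_b=x_apx_by_1q=x_apx_1y_bq=x_ay_bq=x_cy_1q=x_c.
\]
Under the associative operation $s\star t=spt$, the $x_a$ therefore generate a monoid with identity $x_1$, in which each generator is invertible. This monoid is a group, and $a\mapsto x_a$ is a solution in it.
\end{proof}

Conversely, suppose $a\mapsto\hat a$ is a solution of $\Pi$ in a group $G$, and put $n=|A|$. Let
\[
W=\{g_{ij}:g\in G,\ i,j\in\{1,2,3\}\}\cup\{0\}
\]
be the Brandt semigroup, in which $g_{ij}h_{jk}=(gh)_{ik}$ and all other products are $0$. This inverse semigroup acts faithfully by partial bijections on $C=G\times\{1,2,3\}$, via $(h,i)g_{ij}=(hg,j)$. The action is \emph{free}: if $cv$ and $cw$ are defined and equal for some $c\in C$, then $v=w$. We need two subsemigroups of $W$:
\begin{align*}
T_1&=\{0,1_{11},1_{22},1_{33}\}\cup\{\hat a_{12},\ \hat a_{23},\ (\hat a\hat b)_{13}:a,b\in A\},\\
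T_2&=\{0\}\cup\{1_{ij}:i,j\in\{1,2,3\}\}.
\end{align*}
Whatever the group $G$, we have $|T_1|\leq n^2+2n+4$ and $|T_2|=10$. The semigroup $T_1$ contains the $\Pi$-pattern
\begin{equation}\label{e:pattern}
e=1_{22},\qquad x_a=\hat a_{12},\qquad y_a=\hat a_{23}.
\end{equation}
The elements needed for cancellation lie in $T_2$, as $e=1_{21}x_1=y_11_{32}$. Finally, we put
\[
U=\{x_1,e,y_1\}=\{1_{12},1_{22},1_{23}\}\subseteq T_1\cap T_2.
\]

\section{Monoids of binary relations}\label{s:B}

The monoid $\B_X$ of all binary relations on $X$ is an Ehresmann semigroup, with $\alpha^+=\id_{\dom(\alpha)}$ and $\alpha^*=\id_{\codom(\alpha)}$. Here $\dom(\alpha)$ and $\codom(\alpha)$ are the sets of first and second coordinates of pairs in $\alpha$. We write $\nabla_X=X\times X$, and $\alpha^\circ$ for the converse of $\alpha$. Converse is not part of the Ehresmann structure.

\subsection{Forcing converses}

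\begin{lemma}\label{l:conv}
If $\alpha,\beta\in\B_X$ satisfy $\beta\alpha\subseteq\id_X$ and $\dom(\alpha)=\codom(\beta)$, then $\beta=\alpha^\circ$.
\end{lemma}

\begin{proof}
If $(p,q)\in\alpha$, then $(r,p)\in\beta$ for some $r$. Since $(r,q)\in\beta\alpha$ we have $r=q$, so $(q,p)\in\beta$. This shows that $\alpha^\circ\subseteq\beta$, and the other inclusion is symmetrical.
\end{proof}

\begin{defn}\label{d:link}
Let $S$ be an Ehresmann semigroup.
\begin{enumerate}
\item A \emph{map pair} is a pair $(f,f')$ of elements such that $f'f$ is a projection and $f^+=(f')^*$.
\item A pair $(u,u')$ is \emph{linked} if $u=f'g$ and $u'=g'f$ for some map pairs $(f,f')$ and $(g,g')$.
\item A $\Pi$-pattern in $S$ is \emph{linked} if there are linked pairs $(x_1,x')$, $(y_1,y')$ and $(e,e')$ with $e'\in x'S\cap Sy'$.
\end{enumerate}
\end{defn}

\begin{prop}\label{p:sound}
Suppose $S$ contains a linked $\Pi$-pattern and embeds in $\B_X$. Then $\Pi$ is solvable. If $X$ is finite, then $\Pi$ is finitely solvable.
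\end{prop}

\begin{proof}
Identify $S$ with its image. By Lemma \ref{l:conv}, $f'=f^\circ$ for every map pair $(f,f')$. Since $(f^\circ g)^\circ=g^\circ f$, it follows that $u'=u^\circ$ for every linked pair $(u,u')$. So $e^\circ\in x_1^\circ S\cap Sy_1^\circ$, and taking converses gives $e\in\B_Xx_1\cap y_1\B_X$. Now apply Lemma \ref{l:cancel} to the semigroup $\B_X$.
\end{proof}

The cancelling elements in this proof lie in $\B_X$, but they need not lie in $S$. This is what allows $S$ to be small.

\subsection{A small monoid of relations}\label{ss:model}

Fix a solution of $\Pi$ in a group $G$, and keep the notation of Subsection \ref{ss:pat}. Let $\prec$ be a non-empty relation on a set $\Lambda$, with ${\prec}\circ{\prec}={\prec}$. In this section we only need the case in which $\Lambda$ is a single point. In Subsection \ref{ss:meet} we will take $\Lambda=\mathbb Q$, with its strict order.

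Put $Y=(C\times\Lambda)\cup\{-\infty,\infty\}$, and call the points of $C\times\Lambda$ \emph{ordinary}. For $w\in W$ define a relation on $Y$ by
\[
\rho(w)=\big\{((c,s),(cw,t)):cw\text{ is defined},\ s\prec t\big\}\ \cup\ (\{-\infty\}\times Y)\ \cup\ (Y\times\{\infty\}).
\]

\begin{lemma}\label{l:rho}
The map $\rho:W\to\B_Y$ is an injective semigroup homomorphism. For all $v,w\in W$, the relation $\rho(w)$ has domain and codomain $Y$, and
\[
\rho(v)\rho(w)^\circ=\rho(v)^\circ\rho(w)=\nabla_Y.
\]
\end{lemma}

\begin{proof}
Both $\rho(v)\rho(w)$ and $\rho(vw)$ contain every pair that starts with $-\infty$ or ends with $\infty$. Next, suppose $(p,q)\in\rho(v)$ and $(q,r)\in\rho(w)$, where $p\neq-\infty$ and $r\neq\infty$. Only $-\infty$ is related to $-\infty$, and $\infty$ is related only to $\infty$, so $p$, $q$ and $r$ are all ordinary. On ordinary points the two relations agree, because $W$ acts on $C$ and $\prec$ is idempotent. So $\rho$ is a homomorphism, and it is injective because the action is faithful.

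The remaining claims hold because every point is related to $\infty$, and $-\infty$ is related to every point.
\end{proof}

It follows that
\[
M=\{\rho(t):t\in T_1\}\cup\{\rho(t)^\circ:t\in T_2\}\cup\{\id_Y,\nabla_Y\}
\]
is a submonoid of $\B_Y$, of size at most $n^2+2n+16$. Each of its elements has domain and codomain $Y$.

We now add points to make the required pairs linked. For $u\in U$, let $Y_u$ be the set of pairs $\rho(u)$, and let $f_u,g_u:Y_u\to Y$ be the first and second coordinate maps. Let $Z$ be the disjoint union of $Y$ and the three sets $Y_u$. We call these four sets the \emph{sorts}, and regard relations between sorts as relations on $Z$. The maps $f_u$ and $g_u$ are surjective, so
\begin{equation}\label{e:tab}
f_u^\circ f_u=g_u^\circ g_u=\id_Y,\qquad f_u^\circ g_u=\rho(u),\qquad g_u^\circ f_u=\rho(u)^\circ.
\end{equation}
Let $\Phi$ consist of the seven maps $\id_Y$, $f_u$ and $g_u$ ($u\in U$), and put
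\[
K=\{\phi\mu\psi^\circ:\phi,\psi\in\Phi,\ \mu\in M\}\cup\{\id_{Y_u}:u\in U\}\cup\{\varnothing,\id_Z\}.
\]

\begin{prop}\label{p:K}
The set $K$ is an Ehresmann submonoid of $\B_Z$, of size at most $49(n^2+2n+16)+5$, and it contains a linked $\Pi$-pattern.
\end{prop}

\begin{proof}
Let $\phi,\psi\in\Phi$. If they are defined on different sorts, then $\psi^\circ\phi=\varnothing$. Otherwise $\psi^\circ\phi\in M$, by \eqref{e:tab} and $U\subseteq T_1\cap T_2$. It follows that $K$ is closed under composition. The domain and codomain of $\phi\mu\psi^\circ$ are the sorts on which $\phi$ and $\psi$ are defined, so $K$ is also closed under ${}^+$ and ${}^*$. The bound on its size is clear.

The image under $\rho$ of the pattern \eqref{e:pattern} is a $\Pi$-pattern in $K$. By \eqref{e:tab}, $(f_u,f_u^\circ)$ and $(g_u,g_u^\circ)$ are map pairs, and so $(\rho(u),\rho(u)^\circ)$ is linked for each $u\in U$. Finally,
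\[
\rho(1_{22})^\circ=\rho(1_{12})^\circ\rho(1_{21})^\circ=\rho(1_{32})^\circ\rho(1_{23})^\circ,
\]
and both $\rho(1_{21})^\circ$ and $\rho(1_{32})^\circ$ belong to $K$. So the pattern is linked.
\end{proof}

\subsection{Undecidability}

We can now prove the main result.

\begin{thm}\label{t:B}
\begin{enumerate}
\item No algorithm decides whether a finite Ehresmann monoid embeds in $\B_X$ for some set $X$.
\item No algorithm decides whether a finite Ehresmann monoid embeds in $\B_X$ for some finite set $X$.
\item Some finite Ehresmann monoid embeds in $\B_X$ for an infinite set $X$, but for no finite set.
\end{enumerate}
\end{thm}

\begin{proof}
Given a table $\Pi$ over a set of size $n$, we can compute a finite list of all Ehresmann monoids, up to isomorphism, that have size at most $49(n^2+2n+16)+5$ and contain a linked $\Pi$-pattern.

If a monoid on the list embeds in some $\B_X$, then $\Pi$ is solvable, by Proposition \ref{p:sound}. Conversely, if $\Pi$ has a solution in $G$, then the monoid $K\subseteq\B_Z$ of Proposition \ref{p:K} is on the list. With $\Lambda$ a single point, $Z$ is finite whenever $G$ is. So in the same way, $\Pi$ is finitely solvable if and only if some monoid on the list embeds in $\B_X$ with $X$ finite. All three parts now follow from Theorem \ref{t:groups}.
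\end{proof}

\begin{rem}
Satisfaction of a first- or second-order sentence in a finite algebra is decidable. So by (i), no such sentence characterises the embeddable Ehresmann monoids, even among finite monoids. This strengthens the non-finite axiomatisability proved in \cite{HM11}. By (ii), when a finite Ehresmann monoid $S$ does embed in a finite $\B_X$, the least possible $|X|$ is not bounded by any computable function of $|S|$.
\end{rem}

\section{Partition monoids}\label{s:P}

\subsection{Definitions}

The elements of $\Pa_X$ are the partitions of $X\cup X'$, where $X'$ is a disjoint copy of $X$. To form $\alpha\beta$, identify the dashed points of $\alpha$ with the undashed points of $\beta$, and record which of the remaining points are connected. The sets $\dom(\alpha)$ and $\codom(\alpha)$ consist of those $x\in X$ for which the block of $x$, respectively $x'$, meets both $X$ and $X'$. The equivalences $\ker(\alpha)$ and $\coker(\alpha)$ on $X$ are those induced by $\alpha$ on the undashed and dashed points. For an equivalence $\varepsilon$ on $X$, the partition $\id_\varepsilon$ has blocks $B\cup B'$, for the $\varepsilon$-classes $B$.

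By \cite[Theorem 4.8]{EG}, $\Pa_X$ is an Ehresmann semigroup with $\alpha^+=\id_{\ker(\alpha)}$ and $\alpha^*=\id_{\coker(\alpha)}$. It has the Ehresmann submonoids
\[
\Pfd_X=\{\alpha:\dom(\alpha)=X\}\qquad\text{and}\qquad\J_X=\{\alpha:\dom(\alpha)=\codom(\alpha)=X\}.
\]
The first is right-restriction. The second is inverse, and its unary operations are the usual ones, $\alpha^+=\alpha\alpha^{-1}$ and $\alpha^*=\alpha^{-1}\alpha$.

\subsection{Undecidability}

Here a zero element does the work that linked pairs did for relations.

\begin{lemma}\label{l:zero}
If an Ehresmann subsemigroup $S$ of $\Pa_X$ has a zero that is a projection, then $S\subseteq\J_X$.
\end{lemma}

\begin{proof}
The zero has the form $\id_\varepsilon$. For $\alpha\in S$ we have $\dom(\alpha)\supseteq\dom(\alpha\id_\varepsilon)=\dom(\id_\varepsilon)=X$. Dually, $\codom(\alpha)=X$.
\end{proof}

\begin{thm}\label{t:P}
Let $\mathcal Q_X$ denote either $\Pa_X$ or $\Pfd_X$.
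\begin{enumerate}
\item No algorithm decides whether a finite restriction semigroup embeds in $\mathcal Q_X$ for some set $X$.
\item No algorithm decides whether a finite restriction semigroup embeds in $\mathcal Q_X$ for some finite set $X$.
\item Some finite restriction semigroup embeds in $\mathcal Q_X$ for an infinite set $X$, but for no finite set.
\end{enumerate}
\end{thm}

\begin{proof}
Given a table $\Pi$ over a set of size $n$, list the restriction semigroups of size at most $n^2+2n+4$ that have a zero which is a projection, and contain a $\Pi$-pattern with $x_1^*=e=y_1^+$.

Suppose one of these embeds in $\mathcal Q_X$. By Lemma \ref{l:zero} its image lies in $\J_X$, where we have $e=x_1^{-1}x_1=y_1y_1^{-1}$. By Lemma \ref{l:cancel}, $\Pi$ is solvable, and is finitely solvable if $X$ is finite.

Conversely, suppose $\Pi$ has a solution in $G$. The semigroup $T_1\subseteq W$ is closed under ${}^+$ and ${}^*$, so by \eqref{e:pattern} it is on the list. The inverse semigroup $W$ embeds in $\J_X\subseteq\mathcal Q_X$ for some $X$, which can be taken finite if $G$ is finite \cite{FL}. Hence so does $T_1$. Now apply Theorem \ref{t:groups}.
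\end{proof}

\begin{rem}
Thus, the question of East and Gray has a negative answer, and Schein's description of the Ehresmann subsemigroups of $\PT_X$ has no effective analogue for $\Pfd_X$. The answer is negative for regular semigroups as well. The opposite of $\PT_2$ is a regular right-restriction Ehresmann monoid, whose zero is a projection. Its idempotents do not commute, so by Lemma \ref{l:zero} it embeds in no $\Pa_X$.
\end{rem}

\section{Other operations on relations}\label{s:other}

We finish by extending Theorem \ref{t:B} to the other standard signatures. Let $\Omega$ consist of composition, the operations ${}^+$, ${}^*$, $\cup$ and $\cap$, reflexive-transitive closure, the relation $\subseteq$, and the constants $\id$, $\varnothing$ and $\nabla$. For $\tau\subseteq\Omega$, a $\tau$-structure is \emph{representable on $X$} if it is isomorphic to a set of relations on $X$, with each symbol of $\tau$ given its usual meaning.

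\begin{thm}\label{t:other}
Suppose $\tau\subseteq\Omega$ contains composition, and also contains either
\begin{enumerate}[label=\textup{(\alph*)}]
\item both ${}^+$ and ${}^*$, or
\item at least one of $\subseteq,\cup,\cap$, and at least one of $\id,{}^+,{}^*$.
\end{enumerate}
Then no algorithm decides whether a finite $\tau$-structure is representable, and some finite $\tau$-structure is representable but not on any finite set. If $\cap\notin\tau$, then no algorithm decides whether a finite $\tau$-structure is representable on a finite set.
\end{thm}

Case (b) includes ordered monoids (composition, $\id$, $\subseteq$) and semilattice-ordered monoids (composition, $\id$, $\cap$). It also includes Kleene algebras (composition, $\cup$, $\varnothing$, $\id$, closure). Inputs that fail the usual axioms of these classes can be recognised and discarded, so the problems remain undecidable within each class.

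\subsection{Inclusion and union}

We first adapt Definition \ref{d:link} to case (b). Using one of the available symbols, let $s\leq t$ mean $s\subseteq t$, $s\cup t=t$ or $s\cap t=s$. Similarly, call $t$ a \emph{test} if $t\leq\id$, $t=t^+$ or $t=t^*$. In any representation on $X$, the order $\leq$ is inclusion, and the tests are the elements contained in $\id_X$.

We now call $(f,f')$ a \emph{map pair} if $f'f$ is a test, and there is a test $t$ with
\[
tf=f,\qquad f't=f',\qquad t\leq ff'.
\]
Suppose $t$ is represented by $\id_V$. The first two conditions give $\dom(f)\cup\codom(f')\subseteq V$, and the third gives $V\subseteq\dom(f)\cap\codom(f')$. So Lemma \ref{l:conv} applies, and $f'=f^\circ$. Linked pairs and linked patterns are defined from map pairs as before, and Proposition \ref{p:sound} holds with the same proof. The pairs $(f_u,f_u^\circ)$ and $(g_u,g_u^\circ)$ of Subsection \ref{ss:model} are map pairs in the new sense too, with $t=\id_{Y_u}$.

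The proof of Theorem \ref{t:B} used only Proposition \ref{p:sound} and a computable bound on the size of $K$. So to prove Theorem \ref{t:other}, it suffices to find a set $L$ of relations on $Z$ such that:
\begin{itemize}
\item $L$ contains $K$, and is closed under the operations of $\tau$;
\item $|L|$ is bounded by a computable function of $n$;
\item if $\cap\notin\tau$, then the construction works with $\Lambda$ a single point.
\end{itemize}
Reflexive-transitive closure needs no separate attention. Indeed, if a finite set of relations contains $\id_Z$ and is closed under union and composition, then for each member $\alpha$ the increasing sequence $(\id_Z\cup\alpha)^k$ is eventually constant, and its limit is the closure of $\alpha$.

When $\cap\notin\tau$, we take $\Lambda$ to be a point, and $L$ to be the set of all unions of members of $K$. Composition, ${}^+$ and ${}^*$ distribute over unions, and $\nabla_Z$ is the union of the relations $\phi\nabla_Y\psi^\circ$ with $\phi,\psi\in\Phi$. Since $|L|\leq2^{|K|}$, this proves the theorem in this case.

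\begin{rem}
The domain of each member of this set $L$ is a union of sorts. So $L$ is also closed under the antidomain operation $\alpha\mapsto\id_{Z\setminus\dom(\alpha)}$, and the same conclusions hold for Kleene algebras with domain.
\end{rem}

\subsection{Intersection}\label{ss:meet}

With $\Lambda$ a point, intersections would recover the bijections hidden inside the relations $\rho(u)$, and the size of $L$ would no longer be under control. So from now on we take $(\Lambda,\prec)=(\mathbb Q,<)$. We write $p\to_wq$ for $(p,q)\in\rho(w)$, and call such a condition an \emph{arrow} with \emph{label} $w$.

The first lemma is a form of Fourier--Motzkin elimination.

\begin{lemma}\label{l:FM}
Let $I$ and $J$ be finite sets, and let $p_i,r_j\in Y$ and $v_i,w_j\in W$ for $i\in I$ and $j\in J$. The following are equivalent:
\begin{enumerate}
\item some $q\in Y$ satisfies $p_i\to_{v_i}q$ for all $i$, and $q\to_{w_j}r_j$ for all $j$;
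\item $p_i\to_{v_iw_j}r_j$ for all $i$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
That (i) implies (ii) follows from Lemma \ref{l:rho}. Now assume (ii). We may discard the indices with $p_i=-\infty$ or $r_j=\infty$, since they place no condition on $q$. If no $i$ remains, take $q=-\infty$. If no $j$ remains, take $q=\infty$.

Otherwise, (ii) forces all the remaining points to be ordinary, say $p_i=(c_i,s_i)$ and $r_j=(c'_j,t_j)$, with $c_iv_iw_j=c'_j$ and $s_i<t_j$. Each $w_j$ acts injectively, so the elements $c_iv_i$ have a common value $c$. Take $q=(c,s)$, where $\max s_i<s<\min t_j$.
\end{proof}

We regard the elements of each sort as tuples $\mathbf p=(p_i)$ over $Y$, of length $1$ or $2$.

\begin{lemma}\label{l:one}
For $\mathbf p$ ranging over a fixed sort, each condition $p_i\to_wp_k$ (with $w\in W$) or $p_i=p_k$ is either always true, or equivalent to a disjunction of conjunctions of conditions $p_l=\infty$ and $p_l=-\infty$.
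\end{lemma}

\begin{proof}
If the sort is $Y_u$ and $(i,k,w)=(1,2,u)$, then the arrow always holds. In any other case it cannot hold between ordinary points. This is because arrows strictly increase the rational coordinate, and because the action of $W$ is free. The arrow is then equivalent to ``$p_i=-\infty$ or $p_k=\infty$''.

The equation is trivial if $i=k$. In $Y_u$, the equation $p_1=p_2$ holds precisely when both coordinates are $\infty$ or both are $-\infty$.
\end{proof}

Now let $\mathbf p$ and $\mathbf q$ range over sorts $V$ and $V'$. An \emph{atom} is a condition of one of the forms
\[
p_i\to_tq_j\ \ (t\in T_1),\qquad q_j\to_tp_i\ \ (t\in T_2),\qquad p_i=q_j,\qquad p_i=\pm\infty,\qquad q_j=\pm\infty.
\]
Thus, labels from $T_1$ may only be used forwards, and labels from $T_2$ only backwards. Let $L$ be the set of relations on $Z$ whose restriction to each product $V\times V'$ of sorts is defined by a disjunction of conjunctions of atoms. Empty disjunctions and conjunctions are allowed. The number of atoms is bounded by a computable function of $n$, and hence so is $|L|$. The next result therefore completes the proof of Theorem \ref{t:other}.

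\begin{prop}
The set $L$ contains $K$, and is closed under all the operations of $\Omega$.
\end{prop}

\begin{proof}
Clearly $L$ is closed under $\cup$ and $\cap$. It contains $\varnothing$, $\id_Z$, $\nabla_Z$, the identity relations on the sorts, the members of $M$, and the maps in $\Phi$ and their converses. We also have $\alpha^+=\id_Z\cap\alpha\nabla_Z$ and $\alpha^*=\id_Z\cap\nabla_Z\alpha$. So it remains only to prove closure under composition.

Composition distributes over unions. We may therefore let $\mathbf p$, $\mathbf q$ and $\mathbf r$ range over three sorts, take a conjunction of atoms for $(\mathbf p,\mathbf q)$ and another for $(\mathbf q,\mathbf r)$, and eliminate an existential quantifier on $\mathbf q$. If the middle sort is $Y_u$, we add the arrow $q_1\to_uq_2$, after which each $q_j$ may range freely over $Y$.

Think of the coordinates of $\mathbf p$, $\mathbf q$ and $\mathbf r$ as forming a top, a middle and a bottom row. We have a conjunction of equations and arrows with the following properties.
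\begin{enumerate}[label=\textup{(P\arabic*)}]
\item Arrows from a higher row to a lower row have labels in $T_1$. Arrows from a lower row to a higher row have labels in $T_2$.
\item No arrow or equation has both ends in the middle row, except possibly $q_1\to_uq_2$, where $u\in T_1\cap T_2$.
\end{enumerate}
We place no restriction on conditions within the top row, or within the bottom row. We remove the middle variables one at a time, beginning with $q_1$, while preserving (P1) and (P2). Let $q$ be the variable being removed.

\medskip\noindent\emph{Case 1.} Suppose there is an equation between $q$ and a variable in an outer row. Substitute this variable for $q$. An arrow between $q$ and an outer variable either comes to lie within one outer row, or joins the two outer rows and keeps its direction. The arrow $q_1\to_uq_2$, if present, comes to satisfy (P1) whichever way it now points, since $u\in T_1\cap T_2$.

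\medskip\noindent\emph{Case 2.} Suppose there is no such equation, but there is an equation $q=\pm\infty$. If both signs occur, then the relation is empty. Otherwise, substitute the constant for $q$. The arrows $-\infty\to_wp$ and $p\to_w\infty$ are true, and may be deleted. The arrows $p\to_w-\infty$ and $\infty\to_wp$ are replaced by the equivalent equations $p=-\infty$ and $p=\infty$, respectively.

\medskip\noindent\emph{Case 3.} Suppose $q$ occurs in no equation. By Lemma \ref{l:FM}, we may replace the arrows involving $q$ by the arrows $p\to_{vw}r$, one for each pair of arrows $p\to_vq$ and $q\to_wr$. Here $p$ is in an outer row, because $q_1$ is removed before $q_2$. If $p$ is in the top row and $r$ is not, then $v,w\in T_1$, so $vw\in T_1$. If $p$ is in the bottom row and $r$ is not, then $v,w\in T_2$, so $vw\in T_2$. Otherwise $p$ and $r$ lie in the same outer row.

\medskip
Once the middle row is empty, (P1) says that every condition joining $\mathbf p$ to $\mathbf r$ is an atom. Each remaining condition involves only $\mathbf p$ or only $\mathbf r$, and by Lemma \ref{l:one} it can be expressed as a disjunction of conjunctions of atoms. So the composite relation belongs to $L$.
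\end{proof}

\subsection{Open problems}

The arguments above leave several neighbouring questions unanswered.
\begin{itemize}
\item Is it decidable whether a finite left Ehresmann semigroup embeds in some $\B_X$, when only composition and ${}^+$ must be preserved? In the absence of an order, our use of Lemma \ref{l:conv} needs both unary operations.
\item Is representability decidable for composition and union alone, with no identity or projections?
\item Is representability on a \emph{finite} set decidable for semilattice-ordered monoids? The construction of Subsection \ref{ss:meet} needs a dense strict order.
\item Do Theorems \ref{t:B} and \ref{t:P} remain true for \emph{regular} Ehresmann semigroups?
\end{itemize}

\end{document}
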